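\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\gr}{gr}
\newcommand{\OO}{\mathcal{O}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{theo}{Theorem}
\renewcommand\thetheo{\Alph{theo}}

\begin{document}

\title{A short proof of the structure theorem for primitive ideals\\ in rational, nilpotent Iwasawa algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Let $K$ be a $p$-adic field and $G$ a nilpotent uniform pro-$p$ group. Jones showed that the primitive ideals of the Iwasawa algebra $KG$ are maximal and virtually standard, and that the faithful ones are standard. We give a short proof, in which the theory of affinoid Dixmier modules is replaced by a linear independence lemma for exponentials of polynomials in one variable. The same proof shows that every faithful \emph{prime} ideal of $KG$ is centrally generated, as conjectured by Jones and by Jones and Woods.
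\end{abstract}

\tableofcontents

\section{Introduction}

Throughout, $p$ is any prime, $K$ is a finite extension of $\mathbb{Q}_p$, and $\OO$ is the valuation ring of $K$.

\subsection{Background}

The Iwasawa algebra of a compact $p$-adic Lie group $G$, and its rational version, are
\[
\OO G:=\varprojlim_U \OO[G/U],\qquad KG:=\OO G\otimes_{\OO}K,
\]
where $U$ runs over the open normal subgroups of $G$. The questions of Ardakov and Brown \cite{survey} suggest that the prime ideals of these rings should essentially all come from normal subgroups and central elements. We use the formulation in \cite[Definition 1.1]{Jones}.

\begin{definition}\label{standard}
A prime ideal $P$ of $\OO G$ is \emph{standard} if it contains $H-1$ for some closed normal subgroup $H$ such that $G/H$ is torsionfree and the image of $P$ in $\OO(G/H)$ is generated by central elements. It is \emph{virtually standard} if $G$ has an open normal subgroup $U$ for which $P\cap\OO U$ is the intersection of finitely many standard primes of $\OO U$.

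We apply both terms to a prime ideal $P$ of $KG$ when they apply to $P\cap \OO G$.
\end{definition}

\noindent Suppose that $G$ is nilpotent and uniform. Ardakov \cite{nilpotent} proved that the primes of $\OO G$ containing $p$ are standard. The other primes correspond to those of $KG$. Jones conjectured that these are virtually standard, and proved it for the primitive ones \cite[Conjecture 1.2, Theorem A]{Jones}. Our purpose is to give a simpler proof of his theorem.

\subsection{Formulation by Controlling Subgroups}

An ideal $I$ of $KG$ determines a closed normal subgroup $I^{\dagger}:=G\cap(1+I)$, and $I$ is called \emph{faithful} when $I^\dagger=1$. A closed subgroup $H$ \emph{controls} $I$ when $I=(I\cap KH)KG$. After factoring out $P^\dagger$ and passing to an open subgroup, the problem is to show that a faithful prime $P$ is controlled by the centre $Z(G)$.

For primes which need not be primitive, \cite[Theorem B]{Jones} gives control by an abelian normal subgroup. Jones and Woods \cite{JW} recently made this subgroup smaller. They reached $Z(G)$ for several families, including positive root subgroups with no component of type $C$, and left the general nilpotent case open.

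\subsection{Main Results}

For $G$ uniform and $p>2$, the following statement is \cite[Theorem A]{Jones}.

\begin{theo}\label{A}
Let $G$ be a nilpotent compact $p$-adic Lie group, and let $P$ be a primitive ideal of $KG$. Then $P$ is maximal and virtually standard. If $P$ is faithful and $G$ is torsionfree (for instance uniform), then $P$ is standard.
\end{theo}

\noindent We deduce this in section 4 from a control theorem which does not need primitivity, and which settles the nilpotent case of \cite[Conjecture A]{JW} in characteristic $0$.

\begin{theo}\label{B}
If $G$ is a torsionfree, nilpotent compact $p$-adic Lie group, then $Z(G)$ controls every faithful prime ideal of $KG$.
\end{theo}

\noindent Theorem \ref{B} follows in turn from a statement about a single automorphism. Both are proved in section 3.

\begin{theo}\label{C}
Let $G$ be a torsionfree compact $p$-adic Lie group, let $P$ be a faithful prime ideal of $KG$, and let $\varphi$ be a continuous automorphism of $G$ with $\varphi(P)=P$. Suppose that the map $\delta(x):=\varphi(x)x^{-1}$ takes values in $Z(G)$, and that some iterate of $\delta$ is identically $1$. Then the subgroup of fixed points of $\varphi$ controls $P$.
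\end{theo}

\noindent The idea is as follows. Regard $\mu\in P$ as a measure on $G$. The relations $\varphi^m(\mu)\in P$ interpolate to an identity
\[
\int_G e^{q_x(t)}\,\tau(x)\,d\mu(x)=0,
\]
where $\tau$ is reduction modulo $P$ and $q_x$ is a polynomial. Fix a disc about $0$, and put $x$ and $y$ in the same class if $e^{q_x-q_y}$ is an invertible analytic function on it. Exponentials from different classes are linearly independent over the analytic functions, so the integral over each class vanishes. As the disc grows, the classes shrink to the cosets of the fixed subgroup of $\varphi$, which therefore controls $P$.\\

\noindent This one argument does the work of sections 3 and 4 of \cite{Jones}. We do not need maximal orders, logarithms of automorphisms, non-splitting primes, normality of affinoids or Kummer theory. Nor do we need Dixmier modules, or the classification of primitive ideals in affinoid enveloping algebras \cite{aff-dix}. Apart from textbook material, we quote only Schur's lemma for $KG$ (Theorem \ref{schur}). It is an input to \cite{Jones} as well, and here it is used only for maximality.\\

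\noindent Several of the ideas come from earlier work. The passage from Theorem \ref{C} to Theorem \ref{B}, and the use of a norm on the ring of quotients of $KG/P$, follow Ardakov's strategy in characteristic $p$ \cite{nilpotent}. His results are analogues of theorems of Zalesskii and Roseblade on group rings. Theorem \ref{C} is closest to \cite[Theorem 3.16]{Jones}, which requires the second iterate of $\delta$ to be trivial. The idea of obtaining control from the divergence of the exponential of a polynomial on a larger disc is due to Jones \cite[\S4.3--4.4]{Jones}; see \cite{Verma} for a related independence theorem. Lemma \ref{independent}$(i)$ is a form of a classical fact of differential algebra (compare \cite{Kolchin}). Other sources are indicated where they are used.

\section{Preliminaries}

\noindent\textbf{Notation:} $G$ always denotes a compact $p$-adic Lie group, and $(g,x):=gxg^{-1}x^{-1}$. A \emph{complete extension} of $K$ is a field $F\supseteq K$ which is complete for a non-archimedean absolute value inducing the $p$-adic topology on $K$.

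\subsection{Iwasawa algebras and measures}

We use the following basic facts, for which see \cite{Lazard} and \cite{DDMS}.

\begin{itemize}
\item Closed subgroups of $G$, and quotients by closed normal subgroups, are compact $p$-adic Lie groups. A closed subgroup of full dimension is open. There is a torsionfree open normal subgroup of $G$.

\item $\OO G$ is a compact Noetherian ring, so its one-sided ideals are closed. Its topology is $J$-adic for an ideal $J\ni p$ such that $\gr_J\OO G$ is Noetherian. (Let $J$ be generated by the maximal ideal of $\mathbb{Z}_pU$, for a small open normal uniform subgroup $U$. Then $\gr_J\OO G$ is a finite module over a polynomial ring.)
\end{itemize}

\noindent Let $B$ be a Banach space over a complete extension of $K$. A continuous function $f:G\to B$ is a uniform limit of locally constant functions. It therefore extends uniquely to a $K$-linear map $KG\to B$ which is continuous on $\OO G$, and we write this map as $\mu\mapsto\int f\,d\mu$. By uniqueness, integration commutes with continuous linear maps.

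If $U$ is an open normal subgroup of $G$, then $KG=\bigoplus_{Ug}(KU)g$. We write $\mu_X$ for the component of $\mu$ at the coset $X=Ug$, so that $\int f\,d\mu_X=\int_X f\,d\mu$. The next lemma is a case of Ardakov's controller theorem \cite{controller}.

\begin{lemma}\label{control}
For an ideal $I$ of $KG$ and a closed normal subgroup $N$ of $G$, the following are equivalent.
\begin{itemize}
\item[$i$.] $I\cap\OO G=(I\cap\OO N)\OO G$.
\item[$ii$.] $N$ controls $I$.
\item[$iii$.] $\mu_X\in I$ whenever $\mu\in I$ and $X$ is a coset of an open normal subgroup $U\supseteq N$.
\end{itemize}
In particular, an intersection of ideals controlled by $N$ is controlled by $N$.
\end{lemma}

\begin{proof}
Inverting $p$ shows that $i$ implies $ii$, and $ii$ implies $iii$ because $\mu\mapsto\mu_X$ is left $KN$-linear.

Assume $iii$, so that $I\cap\OO G=(I\cap\OO U)\OO G$ for each open normal $U\supseteq N$. The compact sets $I\cap\OO U$ form a directed family with intersection $I\cap\OO N$. So for any $n$, one of them lies in the open set $(I\cap\OO N)+J^n$. Hence $I\cap\OO G\subseteq(I\cap\OO N)\OO G+J^n$ for all $n$, and $i$ follows since right ideals are closed.
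\end{proof}

\subsection{Restriction of prime ideals}

\begin{lemma}\label{roots}
Let $G$ be nilpotent, let $H$ be a torsionfree normal subgroup, and let $g\in G$, $x\in H$. If $g^m$ commutes with $x^n$ for some $m,n\geq1$, then $g$ commutes with $x$.
\end{lemma}

\begin{proof}
The elements of finite order form a normal subgroup $\Delta$, and roots are unique in the torsionfree nilpotent group $G/\Delta$ \cite[\S16.2]{KM}. Working modulo $\Delta$, the equation $(g^mxg^{-m})^n=x^n$ shows that $g^m$ commutes with $x$, and then $(xgx^{-1})^m=g^m$ shows that $g$ does. So $(g,x)\in\Delta\cap H=1$.
\end{proof}

\noindent We will also use the fact that a non-trivial normal subgroup of a nilpotent group contains a non-trivial central element.

\begin{lemma}\label{restrict}
Let $G$ be nilpotent, let $H$ be a torsionfree closed normal subgroup, and let $P$ be a faithful prime ideal of $KG$. Then $P\cap KH$ is the intersection of a finite $G$-orbit of faithful prime ideals of $KH$.
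\end{lemma}

\begin{proof}
If $I$ is a $G$-invariant ideal of $\OO H$, then $I\cdot\OO G=\OO G\cdot I$, because both sides are the closure of $\sum_{g\in G}Ig$. The same identity follows over $K$.

Since $KH$ is Noetherian, finitely many primes are minimal over $P\cap KH$, and some product of them, with repetitions, lies in $P\cap KH$. They are permuted by $G$. For each such prime $Q$, let $Q^\circ:=\bigcap_{g\in G}gQg^{-1}$. By the first paragraph the $Q^\circ KG$ are two-sided ideals, and some product of them lies in $P$. So $Q^\circ\subseteq P$ for some $Q$, and then $P\cap KH=Q^\circ$.

The stabiliser $S$ of $Q$ has finite index in $G$, and $Q^\dagger$ is a normal subgroup of $S$. If $Q^\dagger\neq1$, it contains some $z\neq1$ which is central in $S$, and hence in $G$ by Lemma \ref{roots}. Then $z-1\in Q^\circ\subseteq P$, a contradiction. So $Q$ and its conjugates are faithful.
\end{proof}

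\subsection{A completion of $KG/P$}

The next result lets us treat central elements as scalars. It is a weak form of Ardakov's non-commutative valuation \cite[Theorem C]{nilpotent}, and in this form it has a direct proof. Step 2 borrows the minimal seminorm argument of \cite[Theorem 1.2.1]{Berkovich} and a smoothing procedure from \cite[\S1.3.2]{BGR}.

\begin{proposition}\label{completion}
Let $P$ be a prime ideal of $KG$. There exist a complete extension $F$ of $K$, a Banach $F$-algebra $B$, and a $K$-algebra map $\tau:KG\to B$ with kernel $P$, such that $\tau$ is continuous on $\OO G$ and $\tau(Z(G))\subseteq F^\times$.
\end{proposition}

\begin{proof}
Let $\Lambda:=\OO G/(P\cap\OO G)$. By Goldie's theorem, $\Lambda$ has a simple artinian ring of quotients $A$, which contains $KG/P$. Write $J$ also for its image in $\Lambda$, and set $|x|:=\inf\{2^{-n}:x\in J^n\}$ for $x\in\Lambda$. Then $\Lambda$ is separated and complete, and $\gr_J\Lambda$ is Noetherian.

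By a \emph{norm} on $A$ we mean a function $\|\cdot\|:A\to\mathbb{R}_{\geq0}$ with
\[
\|0\|=0,\qquad\|1\|=1,\qquad\|a-b\|\leq\max\{\|a\|,\|b\|\},\qquad\|ab\|\leq\|a\|\|b\|.
\]
Its zero set is a proper ideal, so it vanishes only at $0$.\\

\noindent\emph{Step 1: there is a norm with $\|x\|_0\leq|x|$ for all $x\in\Lambda$.} Call a right ideal of $\Lambda$ \emph{large} if it contains a regular element. For $a\in A$, let $\|a\|_0$ be the infimum of those $c\geq0$ for which there is a large right ideal $E$ with
\[
aE\subseteq\Lambda\qquad\text{and}\qquad|ax|\leq c|x|\ \text{ for all }x\in E.
\]
If $E,E'$ are large and $a\in A$, then $\{x\in E':ax\in E\}$ is large. Indeed, take regular elements $s\in E$, $s'\in E'$ and write $s^{-1}as'=uv^{-1}$ with $u,v\in\Lambda$; then this right ideal contains $s'v$. In particular $E\cap E'$ is large. These facts give the product and ultrametric inequalities for $\|\cdot\|_0$. Clearly $\|1\|_0=1$, and $\|x\|_0\leq|x|$ on $\Lambda$.

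To see that $\|a\|_0$ is finite, take $E:=\{x\in\Lambda:ax\in\Lambda\}$. Choose $e_1,\dots,e_r\in E$ whose symbols generate the right ideal $\gr E$, and let $k$ bound their degrees. By successive approximation, each $x\in E\cap J^{n+k}$ lies in $\sum_i e_iJ^n$, so $ax\in J^n$. Thus $\|a\|_0\leq2^k$.\\

\noindent\emph{Step 2: a minimal norm is linear over the centre.} The pointwise infimum of a chain of norms is a norm, so by Zorn's lemma there is a minimal norm $\|\cdot\|\leq\|\cdot\|_0$. Let $z\neq0$ be central in $A$, and let $\rho:=\lim_n\|z^n\|^{1/n}=\inf_n\|z^n\|^{1/n}$. For $c>\rho$, set
\[
\|a\|':=\inf\Big\{\max_i\|a_i\|c^i\ :\ a=a_0+a_1z+\dots+a_nz^n,\ n\geq0,\ a_i\in A\Big\}\leq\|a\|.
\]
This function is ultrametric and submultiplicative. There is a constant $M$ with $\|z^i\|\leq Mc^i$ for all $i$, so $\|a\|\leq M\|a\|'$. Hence $0<\|1\|'\leq(\|1\|')^2\leq1$, and $\|\cdot\|'$ is a norm. By minimality, $\|z\|=\|z\|'\leq c$. Therefore $\|z\|=\rho$, that is, $\|z^n\|=\|z\|^n$ for all $n$.

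It follows that the decreasing limit $\|a\|'':=\lim_n\|z^na\|/\|z\|^n$ is also a norm, and it equals $\|\cdot\|$ by minimality. Since $\|za\|''=\|z\|\|a\|''$, we obtain $\|za\|=\|z\|\|a\|$ for all $a\in A$.\\

\noindent In particular $\|\cdot\|$ is an absolute value on the field $Z(A)\supseteq K$. It is bounded by $1$ on $\OO$, and $\|p\|<1$. Let $F$ and $B$ be the completions of $Z(A)$ and $A$, and let $\tau$ be the natural map. It is continuous on $\OO G$ because $\|x\|\leq|x|$ on $\Lambda$.
\end{proof}

\section{Exponentials and Automorphisms}

In this section we prove a vanishing result for measures, and deduce Theorems \ref{C} and \ref{B} from it.

\subsection{Linear independence of exponentials}

Let $F$ be a complete extension of $K$. For $k\in\mathbb{Z}$, let
\[
T_k:=F\langle p^kt\rangle\subseteq F[[t]],\qquad\Big|\sum_i a_it^i\Big|_k:=\max_i|a_i||p|^{-ki},
\]
be the Tate algebra of the disc $|t|\leq|p|^{-k}$, with its Gauss norm. This norm is multiplicative, $T_k$ is stable under $d/dt$, and $T_{k+1}\subseteq T_k$. By Weierstrass preparation \cite[\S5.2.2]{BGR}, a non-zero element of $T_k$ is a unit times a polynomial, so it has only finitely many zeros in the disc.

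For $q\in tF[t]$, let $e^q\in F[[t]]$ be the formal exponential. On the set where $|q|_k<|p|$, the series $\sum_i q^i/i!$ converges in $T_k$ to $e^q$, and its sum depends continuously on $q$.

\begin{lemma}\label{independent}
Let $q,q_1,\dots,q_r\in tF[t]$.
\begin{itemize}
\item[$i$.] If $e^{q_i-q_j}\notin T_k^\times$ whenever $i\neq j$, then $e^{q_1},\dots,e^{q_r}$ are linearly independent over $T_k$.
\item[$ii$.] If $e^q\in T_k$ for every $k$, then $q=0$.
\end{itemize}
\end{lemma}

\begin{proof}
$i$. Write $T=T_k$, and view $F[[t]]$ as a module over the ring of operators generated by $T$ and $d/dt$. Each $Te^{q_i}$ is a submodule, and we claim that it is simple. A non-zero submodule has the form $\mathfrak{a}e^{q_i}$, where $\mathfrak{a}$ is a non-zero ideal of $T$ stable under $a\mapsto a'+q_i'a$, and hence under $a\mapsto a'$. As $\mathfrak a$ contains a non-zero polynomial, it contains a non-zero constant, so $\mathfrak{a}=T$.

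An isomorphism $Te^{q_i}\to Te^{q_j}$ sends $e^{q_i}$ to a non-zero solution of $u'=q_i'u$, that is, to an element of $F^\times e^{q_i}$. This forces $Te^{q_i}=Te^{q_j}$, so $i=j$. Thus the $Te^{q_i}$ are pairwise non-isomorphic simple submodules, and their sum is direct.\\

\noindent $ii$. With $u=e^q$ we have $|tq'|_k|u|_k=|tu'|_k\leq|u|_k$. So $|tq'|_k\leq1$ for all $k$, and letting $k\to\infty$ gives $q'=0$.
\end{proof}

\subsection{A vanishing result for measures}

\begin{proposition}\label{vanishing}
Let $\chi_1,\dots,\chi_n:G\to F^\times$ be continuous homomorphisms, and let $N$ be the group of $x\in G$ for which every $\chi_j(x)$ is a root of unity. Let $f$ be a continuous function from $G$ to a Banach $F$-space $B$, and suppose that $\mu\in KG$ satisfies
\begin{equation}\label{moments}
\int\chi_1(x)^{\binom m1}\cdots\chi_n(x)^{\binom mn}f(x)\,d\mu(x)=0\qquad\text{for all integers }m\geq1.
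\end{equation}
Then $\int_Xf\,d\mu=0$ for every coset $X$ of every open normal subgroup $U\supseteq N$.
\end{proposition}

\begin{proof}
We may replace $B$ by the closed $F$-span of $f(G)$. This has a dense subspace of countable dimension, so it is finite dimensional or isomorphic to the space of null sequences in $F$ \cite[Proposition 10.4]{NFA}. Taking coordinates, we may assume that $B=F$.

Let $b$ be the index of the open normal subgroup on which $|\chi_j-1|<|p|$ for all $j$. Define
\[
\lambda_j(x):=\frac1b\log\big(\chi_j(x)^b\big),\qquad q_x(t):=\sum_{j=1}^n\lambda_j(x)\binom tj\in tF[t].
\]
Then $\chi_j(x)^a=\exp(a\lambda_j(x))$ for all $a\in b\mathbb{Z}$. The map $x\mapsto q_x$ is a continuous homomorphism to the additive group of polynomials of degree at most $n$, and its kernel lies in $N$. Integrating coefficient by coefficient, set
\[
\Phi:=\int e^{q_x}f(x)\,d\mu(x)\in F[[t]].
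\]

\noindent\emph{A small disc.} Choose $l\geq0$ so large that $|q_x|_{-l}<|p|$ for all $x\in G$. Then $x\mapsto e^{q_x}$ is a continuous map $G\to T_{-l}$, so $\Phi\in T_{-l}$ and we may evaluate under the integral sign. If $m$ is a positive multiple of $p^l\,b\,n!$, then $b$ divides $\binom m1,\dots,\binom mn$, so $\Phi(m)$ is the left hand side of (\ref{moments}). Thus $\Phi$ has infinitely many zeros, and $\Phi=0$.\\

\noindent\emph{Large discs.} For $k\geq0$, consider the normal subgroup
\[
U_k:=\{x\in G:e^{q_x}\in T_k^\times\}.
\]
It contains the neighbourhood $\{x:|q_x|_k<|p|\}$ of $1$, on which $x\mapsto e^{q_x}\in T_k$ is continuous. So $U_k$ is open, and this homomorphism is continuous on all of $U_k$. Choose coset representatives $x_1,\dots,x_r$ for $U_k$ in $G$. Then
\[
0=\Phi=\sum_{i=1}^rc_i\,e^{q_{x_i}},\qquad\text{where }\ c_i:=\int_{U_kx_i}e^{q_x-q_{x_i}}f(x)\,d\mu(x)\in T_k.
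\]
By Lemma \ref{independent}$(i)$, every $c_i$ is zero. Taking constant terms gives $\int_{U_kx_i}f\,d\mu=0$.

Finally, the compact groups $U_k$ decrease with $k$, and their intersection lies in $N$ by Lemma \ref{independent}$(ii)$. Hence $U$ contains some $U_k$, and $X$ is a finite disjoint union of cosets of $U_k$.
\end{proof}

\subsection{The Control Theorems}

\noindent\emph{Proof of Theorem \ref{C}.} Since $\delta$ takes central values, it is a homomorphism, and its kernel is the fixed subgroup of $\varphi$. Choose $n\geq1$ such that the iterate $\delta^{n+1}$ is trivial. From $\varphi(x)=\delta(x)x$ and Pascal's rule, induction on $m$ gives
\[
\varphi^m(x)=\delta(x)^{\binom m1}\,\delta^2(x)^{\binom m2}\cdots\delta^n(x)^{\binom mn}\,x.
\]
Take $F$ and $\tau:KG\to B$ from Proposition \ref{completion}, and let $\chi_j:=\tau\circ\delta^j:G\to F^\times$. As $P$ is faithful and $G$ is torsionfree, $\chi_j(x)$ is a root of unity only if $\delta^j(x)=1$. So the group $N$ of Proposition \ref{vanishing} is $\ker\delta$.

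Let $\mu\in P$ and $m\geq1$. Since $\varphi^m(\mu)\in P$ and $\tau\circ\varphi^m$ is continuous on $\OO G$,
\[
0=\tau(\varphi^m(\mu))=\int\tau(\varphi^m(x))\,d\mu(x)=\int\chi_1(x)^{\binom m1}\cdots\chi_n(x)^{\binom mn}\tau(x)\,d\mu(x).
\]
By Proposition \ref{vanishing}, $\tau(\mu_X)=\int_X\tau(x)\,d\mu(x)=0$ for every coset $X$ of an open normal subgroup containing $N$. So $\mu_X\in P$, and $N$ controls $P$ by Lemma \ref{control}.\qed

\bigskip

\noindent\emph{Proof of Theorem \ref{B}.} Let $P$ be a faithful prime ideal of $KG$. Among the closed normal subgroups controlling $P$, choose one, $H$, of least dimension. Let $C$ be its centraliser in $G$. It suffices to show that $C=G$, so suppose otherwise. As $G/C$ is nilpotent, there exists $g\notin C$ whose image in $G/C$ is central.

By Lemma \ref{restrict}, $P\cap KH=Q_1\cap\dots\cap Q_r$, where the $Q_i$ are faithful primes of $KH$ permuted by $G$. No positive power of $g$ lies in $C$, by Lemma \ref{roots}. So after replacing $g$ by a power, we may assume that it stabilises each $Q_i$.

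Let $\varphi$ be conjugation by $g$ on $H$. Then $\delta(x)=(g,x)\in C\cap H=Z(H)$ for all $x\in H$, and some iterate of $\delta$ is trivial because $G$ is nilpotent. By Theorem \ref{C}, the centraliser $N$ of $g$ in $H$ controls each $Q_i$. By Lemma \ref{control} it controls $P\cap KH$, so
\[
P=(P\cap KH)KG=(P\cap KN)KG.
\]
Moreover $N$ is normal in $G$, because all conjugates of $g$ lie in $gC$ and so have the same centraliser in $H$. By the choice of $H$ we have $\dim N=\dim H$, so $N$ has finite index in $H$. Thus $g$ commutes with a positive power of each element of $H$, and Lemma \ref{roots} gives $g\in C$, a contradiction.\qed

\section{Primitive Ideals}

It remains to treat ideals which are not faithful, and to prove maximality.

\subsection{Reduction to faithful ideals}

For a prime ideal $P$ of $KG$, let $\overline G:=G/P^\dagger$. The kernel of the surjection $KG\to K\overline G$ is generated by $P^\dagger-1$. So $P$ is the preimage of a faithful prime $\overline P$ of $K\overline G$, and $KG/P\cong K\overline G/\overline P$.

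\begin{proposition}\label{virtual}
Let $G$ be nilpotent. Then every prime ideal $P$ of $KG$ is virtually standard. If $P$ is faithful and $G$ is torsionfree, then $P$ is standard.
\end{proposition}

\begin{proof}
In the second case, Theorem \ref{B} and Lemma \ref{control} show that $P\cap\OO G$ is generated by $P\cap\OO Z(G)$. So Definition \ref{standard} holds with $H=1$.

In general, choose a torsionfree open normal subgroup $\overline U$ of $\overline G$, with preimage $U$ in $G$. By Lemma \ref{restrict}, $\overline P\cap K\overline U$ is a finite intersection of faithful primes $Q_i$ of $K\overline U$. Each $Q_i\cap\OO\overline U$ is centrally generated, by the first paragraph. The preimages of these ideals in $\OO U$ are therefore standard primes, with $H=P^\dagger$, and their intersection is $P\cap\OO U$.
\end{proof}

\subsection{Maximality}

We now use Schur's lemma, as proved by Dospinescu and Schraen \cite[Theorem 1.1]{DS}. We state it for $KG$-modules, which correspond to admissible Banach representations under the duality of \cite{ST}.

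\begin{theorem}[Dospinescu--Schraen]\label{schur}
For any compact $p$-adic Lie group $G$, every endomorphism of a simple $KG$-module is algebraic over $K$.
\end{theorem}

\noindent\emph{Proof of Theorem \ref{A}.} By Proposition \ref{virtual}, we need only show that the primitive ideal $P$ is maximal. Passing to $\overline G$, we may assume that $P$ is faithful. Let $U$ be a torsionfree open normal subgroup of $G$, and let $Z:=Z(U)$. By Lemma \ref{roots}, $Z$ is central in $G$.

Let $M$ be a simple module with annihilator $P$, and set $\mathfrak m:=P\cap KZ$. Then $KZ/\mathfrak m$ embeds in the division ring $\mathrm{End}_{KG}(M)$. By Theorem \ref{schur} it is a commutative domain algebraic over $K$, so $\mathfrak m$ is maximal.

Now let $I$ be a proper ideal of $KG$ containing $P$, and choose a maximal ideal $Q$ of $KU$ containing $I\cap KU$. Then $Q\cap KZ=\mathfrak m$, so $Q^\dagger\cap Z=P^\dagger\cap Z=1$. As $U$ is nilpotent, $Q$ is faithful, and Theorem \ref{B} gives $Q=\mathfrak mKU\subseteq P$. Therefore
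\begin{equation}\label{contract}
I\cap KU\subseteq P.
\end{equation}

We finish with the usual incomparability argument. Let $S$ be the image of $KU$ in the prime Noetherian ring $R:=KG/P$. If $I\neq P$, then $I/P$ contains a regular element $c$ of $R$, by Goldie's theorem. Since $R$ is a Noetherian right $S$-module, there is a relation
\[
c^n+c^{n-1}s_{n-1}+\dots+cs_1+s_0=0\qquad(s_i\in S,\ n\geq1).
\]
Take $n$ minimal. Then $s_0\neq0$, since otherwise we could cancel $c$. But $s_0\in S\cap(I/P)$, which is zero by (\ref{contract}). Hence $I=P$, and $P$ is maximal.\qed

\begin{thebibliography}{99}

\bibitem{controller} K. Ardakov. The controller subgroup of one-sided ideals in completed group rings. \emph{Contemp. Math.} 562, 2012.

\bibitem{nilpotent} K. Ardakov. Prime ideals in nilpotent Iwasawa algebras. \emph{Invent. Math.} 190, 2012. arXiv:1108.0371.

\bibitem{survey} K. Ardakov and K. A. Brown. Ring-theoretic properties of Iwasawa algebras: a survey. \emph{Doc. Math.}, Extra Volume Coates, 2006. arXiv:math/0511345.

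\bibitem{Verma} K. Ardakov and S. Wadsley. Verma modules for Iwasawa algebras are faithful. \emph{M\"unster J. Math.} 7:5--26, 2014.

\bibitem{Berkovich} V. G. Berkovich. \emph{Spectral Theory and Analytic Geometry over Non-Archimedean Fields}. American Mathematical Society, 1990.

\bibitem{BGR} S. Bosch, U. G\"untzer and R. Remmert. \emph{Non-Archimedean Analysis}. Springer, 1984.

\bibitem{DDMS} J. D. Dixon, M. P. F. du Sautoy, A. Mann and D. Segal. \emph{Analytic Pro-$p$ Groups}, second edition. Cambridge University Press, 1999.

\bibitem{DS} G. Dospinescu and B. Schraen. Endomorphism algebras of admissible $p$-adic representations of $p$-adic Lie groups. \emph{Represent. Theory} 17, 2013. arXiv:1106.2446.

\bibitem{aff-dix} A. Jones. Affinoid Dixmier modules and the deformed Dixmier--Moeglin equivalence. Preprint, 2021.

\bibitem{Jones} A. Jones. Primitive ideals in rational, nilpotent Iwasawa algebras. arXiv:2102.04165, 2021.

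\bibitem{JW} A. Jones and W. Woods. New directions in the study of prime ideals in rational, nilpotent Iwasawa algebras. arXiv:2603.26626, 2026.

\bibitem{KM} M. I. Kargapolov and Ju. I. Merzljakov. \emph{Fundamentals of the Theory of Groups}. Springer, 1979.

\bibitem{Kolchin} E. R. Kolchin. Algebraic groups and algebraic dependence. \emph{Amer. J. Math.} 90, 1968.

\bibitem{Lazard} M. Lazard. Groupes analytiques $p$-adiques. \emph{Publ. Math. IH\'ES} 26, 1965.

\bibitem{NFA} P. Schneider. \emph{Nonarchimedean Functional Analysis}. Springer, 2002.

\bibitem{ST} P. Schneider and J. Teitelbaum. Banach space representations and Iwasawa theory. \emph{Israel J. Math.} 127, 2002.

\end{thebibliography}

\end{document}
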